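\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf M}
\newcommand{\CC}{\mathcal C}
\newcommand{\sP}{\textup{\#P}}

\title[Counting partitions into spanning trees]{Counting partitions into spanning trees\\ and the complexity of the Martin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of counting the partitions of the edge set of a graph into $k$ spanning trees. For every fixed $k\ge2$ the problem is \sP-complete, already for simple graphs of maximum degree $2k$. For $k=2$ the graphs may also be taken planar. Both statements follow from the \sP-completeness of the Martin invariant of regular graphs, which we prove for every even degree of at least four, and for the planar primitive graphs of $\phi^4$ theory.
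\end{abstract}

\maketitle

\section{Introduction}

Spanning trees are among the few combinatorial structures that can be counted efficiently in every graph, since by Kirchhoff's theorem their number is a determinant. Packings of spanning trees are also well understood. The theorem of Nash-Williams and Tutte \cite{NW,Tutte} tells us when the edges of a graph can be partitioned into $k$ spanning trees, and Edmonds' algorithm \cite{Edmonds} finds such a partition. It is natural to ask whether the partitions can be counted efficiently too.

Let $N_k(H)$ denote the number of unordered partitions of the edges of $H$ into $k$ spanning trees. For example, $K_4$ has sixteen spanning trees. The complement of each of the four stars is a triangle, while the twelve paths come in complementary pairs, so $N_2(K_4)=6$. In general,
\begin{equation}
k!\,N_k(H)=\Bigl[\prod_{e}x_e\Bigr]\Bigl(\sum_{T}\prod_{e\in T}x_e\Bigr)^{k},
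\end{equation}
where $T$ runs over the spanning trees of $H$. We are thus asking for one coefficient of a power of Kirchhoff's determinant.

The same numbers arise from a quite different enumeration. The Martin polynomial \cite{Martin,LV} counts the decompositions of an Eulerian graph into closed trails. On $2k$-regular graphs it has certain zeros that do not depend on the graph, and its normalized derivative at the smallest of these is the \emph{Martin invariant} $\M(G)$. This was introduced by Bouchet and Ghier \cite{BG} for degree four and by Panzer and Yeats \cite{PY} in general. The latter authors proved that
\begin{equation}\label{eq:trees}
\M(G)=N_k(G-v)
\end{equation}
for every vertex $v$. They also showed that $\M$ respects the known symmetries of Feynman periods, and used it to prove the completion conjecture for the $c_2$ invariant at primes.

As for algorithms, ordered partitions into $k$ spanning trees are the common bases of two matroids: a partition matroid and the direct sum of $k$ copies of the graphic matroid. The recent randomized approximation schemes for common bases \cite{OpenAI,CL} therefore apply to $N_k$ and $\M$. Exact counting, on the other hand, does not appear to have been classified for any $k\ge2$. Here we show that it is \sP-complete for every such $k$.

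\section{Main results}

Graphs may have loops and parallel edges unless they are called simple. In intermediate calculations they may also contain \emph{circles}, that is, closed edges without a vertex. A \emph{cut} is the set of edges between the two parts of a partition of the vertices into two nonempty sets. All reductions are polynomial-time Turing reductions. The integer $k\ge2$ is fixed throughout, and
\[
\delta=2-2k .
\]

A \emph{transition} at a vertex of even degree is a pairing of its half-edges. A choice of a transition at every vertex of $G$ decomposes $G$ into closed trails, with each circle counted as one trail. The circuit partition polynomial, which is the Martin polynomial up to a change of variable and a linear factor, is
\[
J(G,x)=\sum x^{\text{number of trails}},
\]
where the sum is over all these choices. Adding a loop at a vertex of degree $2i$ multiplies $J$ by $x+2i$, because the loop is either a trail of its own or is inserted, in one of two directions, into one of $i$ pairs. So the graph with one vertex and $k$ loops has polynomial
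\[
F_k(x)=x(x+2)\cdots(x+2k-2).
\]
Fixing the transitions at all vertices but one shows that $F_k$ divides $J(G,\cdot)$ for every $2k$-regular graph $G$ with at least one vertex. In particular, $J(G,\delta)=0$.

For $2k$-regular $G$ with at least three vertices, the Martin invariant is
\begin{equation}\label{eq:def}
\M(G)=c_k\,J'(G,\delta),
\end{equation}
where the nonzero rational constant $c_k$ gives the value $1$ to the triangle with $k$-fold edges. Note that adding a circle multiplies $\M$ by $\delta$. Our main result is:

\begin{theorem}\label{thm:main}
For every $k\ge2$, computing $\M(G)$ for simple $2k$-regular graphs $G$ is \sP-complete. So is computing $N_k(H)$ for simple graphs $H$ of maximum degree at most $2k$.
\end{theorem}

A $4$-regular graph is \emph{primitive} if every cut has at least four edges and every cut with exactly four edges has a single vertex on one side. These are the graphs that define the periods of $\phi^4$ theory. Neither this restriction nor planarity makes the problem easier:

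\begin{theorem}\label{thm:planar}
For every even $k\ge2$, computing $\M(G)$ for planar $2k$-regular graphs $G$ is \sP-complete. For $k=2$ this remains true for simple planar primitive graphs. In particular, counting partitions into two spanning trees is \sP-complete for simple planar graphs of maximum degree at most four.
\end{theorem}

The other negative zeros of $F_k$, and the higher derivatives, are covered as well:

\begin{corollary}\label{cor:der}
Fix integers $2\le j\le k$ and $r\ge1$. Computing the $r$-th derivative $J^{(r)}(G,2-2j)$ for $2k$-regular graphs $G$ is \sP-hard.
\end{corollary}

\begin{remarks}
(1) The closest earlier results concern the remaining zero of $F_k$. The derivative $J'(G,0)$ counts Euler tours. Its \sP-completeness is due to Brightwell and Winkler \cite{BW}, and for $4$-regular graphs to Ge and \v Stefankovi\v c \cite{GS}. It follows that the polynomial $J$ as a whole is hard to compute, but not that its derivative at $\delta$ is. The dichotomy of Jaeger, Vertigan and Welsh \cite{JVW} does not apply either, because $N_2$ is not determined by the Tutte polynomial \cite{PY}.

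(2) A standard way to prove hardness is to substitute a sequence of gadgets for the vertices and then interpolate. For $\M$ this gives nothing: a gadget substituted for a vertex only multiplies $\M$ by a constant (see Lemma~\ref{lem:rules}). We use gadgets with $2k+2$ legs instead. The interpolation itself, along a linear recurrence, is the method of Valiant \cite{Valiant} and Vadhan \cite{Vadhan}.

(3) Our construction for odd $k$ has crossings, and we do not settle the planar case for odd $k$.
\end{remarks}

Theorems~\ref{thm:main} and~\ref{thm:planar} rest on a common ingredient, which says that an oracle for $\M$ can also sum $\M$ over certain exponentially large families of graphs.

A \emph{curve system} $\CC$ consists of a finite set of \emph{sites} and a finite family of \emph{curves}, each a nonempty cyclic sequence of sites. Each term of such a sequence is a \emph{passage}, and each passage is declared either \emph{compulsory} or \emph{optional}. We require at least four sites, and at every site at least $k$ passages, of which at most $k$ are compulsory. The system is \emph{planar} if it comes with a drawing in which the sites are disjoint closed discs and the curves are disjoint simple closed curves, which avoid the interiors of the discs and touch them exactly at their passages, in the prescribed order.

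A \emph{selection} $\sigma$ picks exactly $k$ passages at every site, including all compulsory ones. It defines a $2k$-regular graph $G_\sigma$ whose vertices are the sites and whose edges are the pieces of curves between consecutive selected passages. A curve with no selected passage becomes a circle. Put
\[
Z(\CC)=\sum_\sigma \M(G_\sigma).
\]

\begin{theorem}\label{thm:select}
The number $Z(\CC)$ can be computed in polynomial time with an oracle for $\M$ on $2k$-regular graphs without circles. If $\CC$ is planar, the oracle is needed only on planar graphs.
\end{theorem}

The mechanism behind the proofs is that $\M$ vanishes on graphs with a small cut, and we use this twice. First, we replace each site by a ring, to which each optional passage is attached with a formal weight $t$. A ring with fewer than $k$ attached passages lies behind a small cut, so the lowest order in $t$ makes every ring select exactly $k$ of them. Second, we design curve systems whose leading selections are cycle covers of a given graph. A cover with more than one cycle is disconnected, so only the Hamiltonian cycles contribute.

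\section{Small cuts}

In this section we derive the local identities needed for Theorem~\ref{thm:select}. Besides \eqref{eq:trees}, which is \cite[Theorem~1.3]{PY}, we use the following facts from \cite[Theorem~1.2]{PY}; for $k=2$ they go back to \cite{BG}. Let $G$ be $2k$-regular, without circles and with at least three vertices.
\begin{enumerate}
\item[(M1)] If $G$ has a cut with fewer than $2k$ edges, then $\M(G)=0$. Otherwise $\M(G)>0$.
\item[(M2)] If $G$ has a cut with exactly $2k$ edges and at least two vertices on each side, then $\M(G)=k!\,\M(G_1)\M(G_2)$. Here $G_1$ and $G_2$ are obtained by replacing one side or the other by a single vertex.
\end{enumerate}
In particular, $\M$ vanishes on disconnected graphs and on graphs with a loop.

A \emph{fragment} is a graph with some labelled free edge ends, called \emph{legs}, in which every vertex has degree $2k$. An edge may join two legs. We take formal rational linear combinations of fragments with the same legs, and extend gluing and $\M$ linearly, as in the diagram calculus of Brauer \cite{Brauer}. Write $A\equiv B$ if $A$ and $B$ give the same value of $\M$ whenever they are completed to a graph by the same fragment with at least three vertices. This relation is preserved when we glue a further fragment to both sides. Let $V$ be the fragment consisting of one vertex and $2k$ legs.

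\begin{lemma}\label{lem:rules}
The following rules hold.
\begin{enumerate}
\item[(a)] $V$ is equivalent to the sum of all pairings of its legs.
\item[(b)] Suppose a nonempty set $S$ of vertices of a fragment $A$ has fewer than $2k$ edges leaving it, counting those that end in legs. Then $A\equiv0$.
\item[(c)] Let $A$ have at least two vertices, no circles, and exactly $2k$ legs, each attached to a vertex. Let $\widehat A$ be the graph obtained by gluing $A$ to $V$. Then $A\equiv k!\,\M(\widehat A)\,V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (a) holds for $J$ by definition, and hence for $\M$ by \eqref{eq:def}. In (b), the set $S$ is one side of a cut with fewer than $2k$ edges in every completion, so (M1) applies. In (c), if the completing fragment joins two of the legs by an edge, both sides give zero by (M1). Otherwise the legs form a cut with $2k$ edges and (M2) applies. In all cases, circles only contribute a common power of $\delta$.
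\end{proof}

We will often use a special case of (c): two vertices joined by $k$ edges may be merged into one, at the price of a factor $k!$.

Now consider fragments with input legs $0,\dots,k$ and output legs $0,\dots,k$. The product $AB$ glues the outputs of $A$ to the inputs of $B$. We call position $0$ the \emph{thread} and positions $1,\dots,k$ the \emph{cable}. A position is \emph{straight} if its input and output are joined by an edge.

Let $P$ be $1/k!$ times the fragment in which one vertex carries all cable legs and the thread is straight. Let $Q$ be $1/k!$ times the fragment in which one vertex carries the inputs and outputs $0,\dots,k-1$ and position $k$ is straight. Put
\[
T=PQP.
\]
Thus the thread touches the cable in $T$ and misses it in $P$. Both can be drawn without crossings, with the legs in their natural order. Merging vertices gives
\[
P^2\equiv P,\qquad PT\equiv TP\equiv T.
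\]
In polynomials of $T$ we therefore read $T^0$ as $P$.

\begin{lemma}\label{lem:cubic}
$(T-P)^2\,(T-k^{-2}P)\equiv0$.
\end{lemma}

\begin{proof}
Let $s$ be the vertex-free fragment that interchanges positions $0$ and $k$. Let $c$ be the one that joins input $0$ to input $k$, and output $0$ to output $k$. In both, the other positions are straight. Put $U=PsP$ and $W=PcP$. Each has a left and a right vertex, joined by $k-1$ edges. In $U$ the thread input is attached to the right vertex and the thread output to the left one; in $W$ it is the other way round. Since $Q=sPs$, we have $T\equiv U^2$.

Apply Lemma~\ref{lem:rules}(a) to the middle vertex of $T$. It carries the two thread legs, $k-1$ edges to the left vertex and $k-1$ edges to the right vertex. Pairing two left edges, or two right edges, creates a loop and contributes zero. Of the remaining pairings, $(k-1)!$ match the two thread legs with each other and give $P^2$. The others match one thread leg to the left and one to the right. They give $U$ and $W$, each $(k-1)^2(k-2)!$ times. Dividing by $k!$, we obtain
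\[
U^2\equiv\frac1k\,P+\frac{k-1}k\,(U+W),
\]
or equivalently
\begin{equation}\label{eq:quad}
(U-P)\Bigl(U+\frac1kP\Bigr)\equiv\frac{k-1}k\,W.
\end{equation}
In $UW\equiv PsPcP$ the left and middle vertices are joined by $k$ edges, and merging them gives $W$. Hence $(U-P)W\equiv0$, and \eqref{eq:quad} yields $(U-P)^2(U+P/k)\equiv0$. The claim follows because $(z-1)^2(z+1/k)$ divides $(z^2-1)^2(z^2-k^{-2})$.
\end{proof}

Given $A_1,\dots,A_r$, their \emph{ring} is obtained by gluing the cable outputs of $A_i$ to the cable inputs of $A_{i+1}$, with indices modulo $r$. The $r$ threads are not glued to each other, so the ring has $2r$ legs.

\begin{lemma}\label{lem:ring}
There is a rational number $\gamma>0$, depending only on $k$, with the following property. Let each $A_i$ be $P$ or $T$, and let $I=\{i\colon A_i=T\}$. If $|I|<k$, the ring is equivalent to zero. If $|I|=k$, it is equivalent to $\gamma$ times the fragment in which one vertex carries the $2k$ legs of the threads in $I$ and all other threads are straight.
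\end{lemma}

\begin{proof}
The threads outside $I$ are straight, so exactly $2|I|$ edges leave the set of all vertices of the ring. The first claim thus follows from Lemma~\ref{lem:rules}(b).

Let $|I|=k$. Set the straight threads aside and merge consecutive $P$-vertices along the cable. What remains is $(k!)^{-2k}$ times a fragment $R$ with vertices $u_1,w_1,\dots,u_k,w_k$. These form, in this order, a cycle with $(k-1)$-fold edges. In addition, there is one edge $u_iu_{i+1}$ for each $i$ modulo $k$, and each $w_i$ carries two legs. By Lemma~\ref{lem:rules}(c), the claim holds with $\gamma=(k!)^{1-2k}\M(\widehat R)$.

To get $\gamma>0$ from (M1), we check that at least $2k$ edges leave every nonempty set $S$ of vertices of $R$. If $S$ contains all vertices, these are the legs. If $S$ is a proper subset containing some $w_i$, the cycle contributes at least $2(k-1)$ edges and the legs of $w_i$ two more. If $S$ contains no $w_i$, then either it is a single vertex, which has degree $2k$ and no loop, or the cycle contributes $2(k-1)|S|\ge4(k-1)\ge2k$ edges.
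\end{proof}

\section{Optional vertices}

We now turn to Theorem~\ref{thm:select}. The point is that the oracle, which only accepts actual graphs, can be made to evaluate the linear combination $P+tT$ at many places at once.

Let $\CC$ be a curve system with $m$ optional passages, and let $A$ be a polynomial in $T$. At each site, form the ring of one copy of $T$ for each compulsory passage and one copy of $A$ for each optional passage, in some fixed cyclic order. Cut every curve at its passages, and attach the two ends at each passage to the corresponding thread legs, again in a fixed way. Expanding multilinearly gives a linear combination of graphs, which we call $\Gamma[A]$.

In every term, each ring contains a vertex, and there are at least four rings. We may therefore apply the relation $\equiv$ inside any one ring without changing $\M(\Gamma[A])$.

For $N\ge1$, the expression $\Gamma[T^N]$ is a known scalar multiple of a single $2k$-regular graph. This graph has no circles and has at most $3N$ vertices per passage. If $\CC$ is planar, we make the choices above according to its drawing. We run each cable along the boundary of its disc, with position $k$ innermost and the threads on the outside, and attach each cut end to the nearer thread leg. Then $\Gamma[T^N]$ is planar.

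\begin{lemma}\label{lem:interp}
Let $L=(m+1)(m+2)/2$. The polynomial $t\mapsto\M(\Gamma[P+tT])$ can be computed in polynomial time from the numbers $\M(\Gamma[T^N])$, $1\le N\le L$.
\end{lemma}

\begin{proof}
Put $\mu=k^{-2}$. The remainder of a polynomial $f$ modulo $(z-1)^2(z-\mu)$ is a linear function of $f(1)$, $f'(1)$ and $f(\mu)$. By Lemma~\ref{lem:cubic}, there are thus fixed polynomials $A,B,C$ in $T$, with rational coefficients, such that
\begin{equation}\label{eq:powers}
T^N\equiv A+NB+\mu^NC\qquad\text{for all }N\ge0.
\end{equation}
The function
\[
\Phi(a,b,c)=\M\bigl(\Gamma[aA+bB+cC]\bigr)=\sum_{i+j\le m}\varphi_{ij}\,a^{m-i-j}b^ic^j
\]
is a homogeneous polynomial of degree $m$ with $L$ coefficients. By \eqref{eq:powers},
\begin{equation}\label{eq:system}
\M(\Gamma[T^N])=\sum_{i+j\le m}\varphi_{ij}\,N^i\mu^{jN}.
\end{equation}

We claim that the equations \eqref{eq:system} for $1\le N\le L$ determine the $\varphi_{ij}$. For any choice of coefficients, the right-hand side satisfies the linear recurrence with characteristic polynomial $\prod_{j=0}^m(z-\mu^j)^{m-j+1}$, which has degree $L$. If it vanishes for $1\le N\le L$, it therefore vanishes for all $N\ge1$. Since $0<\mu<1$, the sequences $N^i\mu^{jN}$ have distinct orders of growth, and so all coefficients are zero.

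The entries of this linear system are rationals of polynomial bit length. So are the left-hand sides, because by \eqref{eq:trees} a graph with $e$ edges has $\M\le k^e$. Hence we can find $\Phi$ in polynomial time. Finally, \eqref{eq:powers} for $N=0,1$ gives
\[
\M(\Gamma[P+tT])=\Phi(1+t,\,t,\,1+\mu t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Let $\CC$ have $n$ sites and $f$ compulsory passages. Expand $\Gamma[P+tT]$ by choosing $P$ or $tT$ at every optional passage. By Lemma~\ref{lem:ring}, a term contributes zero unless every ring contains at least $k$ copies of $T$. Such a term has degree at least $kn-f$ in $t$, with equality exactly when the passages carrying $T$ form a selection $\sigma$. In that case the second part of Lemma~\ref{lem:ring}, applied to one ring after another, turns the term into $t^{kn-f}\gamma^nG_\sigma$. Therefore
\[
\M(\Gamma[P+tT])=\gamma^n\,Z(\CC)\,t^{kn-f}+O(t^{kn-f+1}).
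\]
Lemma~\ref{lem:interp} computes the left-hand side, and $\gamma$ is a nonzero constant. If $\CC$ is planar, so are all the graphs submitted to the oracle.
\end{proof}

\section{Only Hamiltonian cycles}

Our next task is to encode Hamiltonian cycles in curve systems. We write $h(\cdot)$ for the number of Hamiltonian cycles of a graph, or of directed Hamiltonian cycles of a digraph. Both constructions below place $q$ copies of a curve on every edge. The lowest order in $q$ then picks out the selections that use as few edges as possible. For even $k$ this can be done in the plane.

\begin{lemma}\label{lem:even}
Let $k$ be even. Computing $h(H)$ for simple planar graphs $H$ reduces to computing $Z(\CC)$ for planar curve systems $\CC$.
\end{lemma}

\begin{proof}
We may assume that $H$ has $n\ge4$ vertices and minimum degree at least two. Let $\ell$ be its number of edges. For $q\ge k$, let $\CC_q$ have the vertices of $H$ as sites and, for each edge $uv$, have $q$ curves $(u,v)$. All passages are optional. Drawing the curves of each edge as thin ovals side by side shows that $\CC_q$ is planar.

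If exactly one passage of some curve is selected, then $G_\sigma$ has a loop and contributes zero. Otherwise let $j_e$ be the number of selected curves on the edge $e$, so that $\sum_{e\ni v}j_e=k$ for every $v$. Then $G_\sigma$ consists of $q\ell-kn/2$ circles and the graph $H_j$ in which $e$ has multiplicity $2j_e$. Hence
\begin{equation}\label{eq:even}
\delta^{kn/2-q\ell}\,Z(\CC_q)=\sum_{j}\M(H_j)\prod_e\binom q{j_e}.
\end{equation}
The right-hand side is a polynomial in $q$ of degree at most $kn/2$, which we can find by interpolation.

Suppose $\M(H_j)\ne0$. The cut around the two ends of $e$ has $4k-4j_e$ edges, so $j_e\le k/2$ by (M1). The support of $j$ thus has minimum degree at least two, and it is connected by (M1). It has at least $n$ edges, with equality exactly when it is a Hamiltonian cycle. In that case $j_e=k/2$ along the cycle, and $H_j$ is a cycle with $k$-fold edges. Then $\M(H_j)=(k!)^{n-3}$ by \eqref{eq:trees}.

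For $i\ge1$ we have $\binom qi=(-1)^{i-1}q/i+O(q^2)$. So the coefficient of $q^n$ in \eqref{eq:even} is
\[
\Bigl((-1)^{k/2-1}\,\frac2k\Bigr)^{n}(k!)^{n-3}\,h(H).\qedhere
\]
\end{proof}

For odd $k$, curves through two sites cannot produce a cycle with $k$-fold edges. We use longer curves instead. The weight of a Hamiltonian cycle is then a complicated sum, but because $\delta<0$ its terms cannot cancel.

\begin{lemma}\label{lem:all}
Let $k\ge2$ be arbitrary. Computing $h(D)$ for loopless digraphs $D$ reduces to computing $Z(\CC)$ for curve systems $\CC$.
\end{lemma}

\begin{proof}
We may assume that $D$ has $n\ge3$ vertices, each with an incoming and an outgoing arc. Let $\ell$ be the number of arcs. For $q\ge1$ we define $\CC_q$ as follows. Each vertex $v$ gets a \emph{block} of $2k$ sites $a_{v,1},\dots,a_{v,k},b_{v,1},\dots,b_{v,k}$, together with $k-1$ copies of the curve
\[
(a_{v,1},b_{v,1},a_{v,2},b_{v,2},\dots,a_{v,k},b_{v,k}),
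\]
all of whose passages are compulsory. Each arc $(u,v)$ gets $q$ copies of the curve
\[
(b_{u,1},a_{v,1},b_{u,2},a_{v,2},\dots,b_{u,k},a_{v,k}),
\]
all of whose passages are optional. In a selection, each site chooses exactly one optional curve through it.

The \emph{pattern} $\pi$ of a selection records, for each arc $e$, the set of sites that choose a curve of $e$, and the partition of this set into classes of sites that choose the same curve. Let $p_e$ be the number of classes, and call $e$ \emph{used} if $p_e\ge1$. The pattern $\pi$ comes from $\prod_e(q)_{p_e}$ selections, where $(q)_p=q(q-1)\cdots(q-p+1)$. They all give the same circle-free graph $G_\pi$, together with $\sum_e(q-p_e)$ circles. Hence
\begin{equation}\label{eq:all}
\delta^{-q\ell}\,Z(\CC_q)=\sum_\pi\M(G_\pi)\prod_e(q)_{p_e}\,\delta^{-p_e}.
\end{equation}
This is a polynomial in $q$ of degree at most $2kn$, which we can find by interpolation. Since $\delta<0$, for $p\ge1$ we have
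\begin{equation}\label{eq:sign}
(q)_p\,\delta^{-p}=-\frac{(p-1)!}{|\delta|^{p}}\,q+O(q^2).
\end{equation}

Every vertex of $D$ has a used incoming arc and a used outgoing arc. So at least $n$ arcs are used, and exactly $n$ only if they form a cover of $D$ by disjoint cycles. If this cover has more than one cycle, $G_\pi$ is disconnected and contributes zero. If it is a Hamiltonian cycle, each of its arcs is chosen by all $2k$ sites on that arc's curves. The pattern is then an arbitrary list of $n$ partitions of these $2k$ positions, and the list determines $G_\pi$ up to isomorphism. By \eqref{eq:sign}, the coefficient of $q^n$ in \eqref{eq:all} is thus $(-1)^n\kappa_n\,h(D)$, where
\[
\kappa_n=\sum_{\text{lists }\pi}\M(G_\pi)\prod_{e\text{ used}}\frac{(p_e-1)!}{|\delta|^{p_e}}
\]
depends only on $n$ and $k$. We obtain $\kappa_n$ by running the same computation on the directed $n$-cycle. It remains to show that $\kappa_n\ne0$.

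All terms of $\kappa_n$ are nonnegative by (M1), so it suffices to find one positive term. Take $p_e=1$ for every used arc. In $G_\pi$, each block is then a $2k$-cycle with $(k-1)$-fold edges. Consecutive blocks $u,v$ are joined by a \emph{link}, a $2k$-cycle alternating between the $b$-sites of $u$ and the $a$-sites of $v$. Consider any cut of $G_\pi$.
\begin{itemize}
\item If it splits no block, it contains all $2k$ edges of some link.
\item If it splits the $a$-sites or the $b$-sites of some block, it contains at least $2(k-1)$ edges of that block and at least two edges of the link through those sites.
\item Otherwise it separates the $a$-sites of some block from its $b$-sites, and contains all $2k(k-1)$ edges of that block.
\end{itemize}
In each case the cut has at least $2k$ edges, and so $\M(G_\pi)>0$ by (M1).
\end{proof}

\section{Proofs of the main results}

What is left is to pass from general graphs to the restricted classes in Theorems~\ref{thm:main} and~\ref{thm:planar}. The product formula (M2) does this for us.

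\begin{lemma}\label{lem:simple}
\textup{(a)} Computing $\M$ on $2k$-regular graphs reduces to computing it on simple $2k$-regular graphs.

\textup{(b)} Computing $\M$ on planar $4$-regular graphs reduces to computing it on simple planar primitive graphs.
\end{lemma}

\begin{proof}
Let $G$ have $n\ge3$ vertices and no circles. We first test whether it has a cut with fewer than $2k$ edges, in which case $\M(G)=0$. Assume it has none. In particular, it has no loop.

(a) Replace every vertex by a copy of $K_{2k}$, attaching one of the original half-edges to each vertex of the copy. The new graph is simple. By (M2), its Martin invariant is $(k!\,\M(K_{2k+1}))^n\,\M(G)$, and $\M(K_{2k+1})>0$ by (M1).

(b) By trying all sets of four edges, look for a cut with four edges and at least two vertices on each side. Both sides of such a cut are connected, since otherwise there would be a smaller cut. The graphs $G_1,G_2$ of (M2) are therefore planar, and they again have no cut with fewer than four edges. Their orders $n_1,n_2\ge3$ satisfy $(n_1-2)+(n_2-2)=n-2$. Repeating this step, we express $\M(G)$ through at most $n-2$ planar primitive graphs. Those with three vertices have $\M=1$. The others are simple, because the two ends of a multiple edge would be one side of a cut with at most four edges.
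\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:planar}]
The function $N_k$ is in \sP, and by \eqref{eq:trees} so is $\M$. For hardness we use the theorem of Li\'skiewicz, Ogihara and Toda \cite{LOT} that counting Hamiltonian cycles is \sP-complete for simple planar graphs, even those of maximum degree three.

Let $H$ be such a graph, with at least three vertices, and let $D$ be obtained by replacing each edge by two opposite arcs. Then $h(D)=2h(H)$. Lemma~\ref{lem:all}, Theorem~\ref{thm:select} and Lemma~\ref{lem:simple}(a) reduce the computation of $h(D)$ to that of $\M$ on simple $2k$-regular graphs.

For even $k$, Lemma~\ref{lem:even} and the planar part of Theorem~\ref{thm:select} reduce the computation of $h(H)$ to that of $\M$ on planar $2k$-regular graphs. For $k=2$ we then apply Lemma~\ref{lem:simple}(b).

The statements about $N_k$ follow from \eqref{eq:trees}, since deleting a vertex preserves simplicity and planarity and does not increase degrees.
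\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:der}]
Let $G$ be $2j$-regular with $n\ge3$ vertices, and put $x_0=2-2j$. Add $k-j$ loops at each vertex, and add $r-1$ new vertices with $k$ loops each. The resulting graph $G^*$ is $2k$-regular, and
\[
J(G^*,x)=J(G,x)\,F_k(x)^{r-1}\prod_{i=j}^{k-1}(x+2i)^n .
\]
At $x_0$ the factor $J(G,x)$ vanishes, $F_k$ has a simple zero, and the last product is nonzero. Hence
\[
J^{(r)}(G^*,x_0)=r!\,J'(G,x_0)\,F_k'(x_0)^{r-1}\prod_{i=j}^{k-1}(x_0+2i)^n .
\]
This is a known nonzero multiple of the Martin invariant of $G$, so the claim follows from Theorem~\ref{thm:main} with $j$ in place of $k$.
\end{proof}

\end{document}
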